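\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Og}{\mathrm{O}}
\newcommand{\Sym}{\mathrm{Sym}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\n}{\nabla}
\newcommand{\tp}{^{\top}}
\newcommand{\cqfd}{\hspace*{\fill}\rule{3mm}{3mm}}

\title{Conformal Schwarzian derivatives and the curvature of metrics with prescribed volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouarroudj attached to a pseudo-Riemannian manifold of dimension $n$ two
1-cocycles on its group of diffeomorphisms, the conformal Schwarzian
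derivatives. We give a short proof of his two main theorems. The transpose of
the second derivative turns out to be a difference of curvature tensors of two
metrics, rescaled so as to have the same volume. This yields the cocycle
identity and conformal invariance at once. Non-triviality is decided by
evaluation on one explicit diffeomorphism. We find that each derivative is a
coboundary for exactly two weights. Two of these four weights,
$\frac{n+2}{n}$ and $\frac{n+1}{n}$, must be added to the exceptions in the
original statements.
\end{abstract}

\section{Introduction}

The Schwarzian derivative of a diffeomorphism $f$ of the projective line is the
quadratic differential
$$
S(f)=\Big(\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2\Big)dx^2 .
$$
It is a 1-cocycle, and it vanishes on M\"obius transformations. Following the
projective construction of \cite{bo}, Bouarroudj \cite{b1} defined two
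analogues $\cA(f)$ and $\cB(f)$ of $S(f)$ for an arbitrary diffeomorphism $f$ of
a pseudo-Riemannian manifold $(M,g)$. They are differential operators on
quadratic symbols of weight $\delta$. Theorems 3.1 and 3.2 of \cite{b1} assert
that:

(i) they are 1-cocycles, each non-trivial except for one value of $\delta$;

(ii) they depend only on the conformal class of $g$ and, in the flat case,
vanish on $\Og(p+1,q+1)$.

Our aim is a simpler proof of these theorems. The difficulty lies in $\cB$,
whose definition involves six constants. In \cite{b1} the cocycle identity and
the invariance of $\cB$ are two separate verifications: the transformation laws
of the individual terms are listed, and the substitutions are left to the
reader. The sequel \cite{b2} treats symbols of higher degree by correcting a
cocycle with coboundaries until it becomes invariant. For generic $\delta$ one
can also reach $\cA$ and $\cB$ through the quantization of Duval and Ovsienko
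(see \cite[\S4]{b1}), whose invariance is established in \cite{do} by a
computation leading to nine linear equations in six unknowns.

We work with the transpose $\cB(f)\tp$, which acts on densities of weight
$1-\delta$. For $\delta\neq1$, a positive density $\phi$ of this weight selects
one metric $g_\phi$ in the conformal class of $g$, namely the one with volume
$\phi^{1/(1-\delta)}$. We prove that
\begin{equation}\label{key}
\cB(f)\tp\phi=\phi\,\Big(E\big((f^*g)_\phi\big)-E(g_\phi)\Big),
\end{equation}
where $E$ is a fixed linear combination of the Ricci tensor and $R\,g$. The
right-hand side is visibly a cocycle, and visibly depends only on the conformal
class. Transposition also settles non-triviality, because it lets us test the
cocycle on a section that is fixed by a suitable diffeomorphism. The test shows
that assertion (i) needs a correction: $\cA$ is also trivial for
$\delta=\frac{n+2}{n}$, and $\cB$ for $\delta=\frac{n+1}{n}$. Everything else in
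the two theorems holds as stated.

Several ingredients are borrowed. Normalizing a conformal class by its volume
goes back to Thomas \cite{th}, and Chang, Gursky and Yang \cite{cgy} use a
measure in this way to turn Riemannian invariants into conformal ones. The link
between the Schwarzian derivative and curvature appears in \cite{fl}, and for
conformal maps in \cite{os,do}. The short invariance check for $\cA$ is
essentially that of \cite{b1}. To our knowledge, formula (\ref{key}) and the
exact lists of trivial weights are new. The proofs use nothing beyond the
textbook formul{\ae} recalled in Section \ref{change}.

\section{Differential operators and symbols}

Let $M$ be a manifold of dimension $n\geq2$. Metrics may have any signature.
Repeated indices are summed, and $\Sym a_{ij}=a_{ij}+a_{ji}$.

\subsection{The modules and their transposes}

Let $\cF_\delta$ be the space of sections of $|\wedge^nT^*M|^{\delta}$, and
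$\cS^k_\delta$ the space of symmetric contravariant $k$-tensor fields with
values in $\delta$-densities. We write $\cD(\cS^2_\delta,\cS^k_\delta)$ for the
linear differential operators between these spaces, and put
$$
w=1-\delta,\qquad m=nw .
$$
The symbol $f^*$ always denotes pull-back; on tensor densities this is the map
written ${f^*}^{-1}$ in \cite{b1}. On operators,
$f^*X=f^*\circ X\circ(f^*)^{-1}$. A map $f\mapsto C(f^{-1})$ is a 1-cocycle on
$\Diff(M)$ if
$$
C(f\circ h)=h^*C(f)+C(h).
$$
It is trivial if there is a differential operator $X$, of any order, such that
$C(f)=f^*X-X$ for all $f$.

The transpose of $X\in\cD(\cS^2_\delta,\cS^k_\delta)$ is defined by
$\int\langle XP,\theta\rangle=\int\langle P,X\tp\theta\rangle$ for compactly
supported $P$. Here $\theta$ and $X\tp\theta$ are symmetric covariant tensors
with values in $w$-densities. Transposition is a bijection that commutes with
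$f^*$. It is computed by integrating by parts with any Levi-Civita connection.

\subsection{Change of metric}\label{change}

Let $g,g'$ be two metrics. For any quantity $Q$ built from a metric, set
$$
[Q]=Q(g')-Q(g).
$$
Outside such brackets, the connection $\n$, the operator
$\Delta=g^{st}\n_s\n_t$, the volume density $v_g$ and the raising of indices
refer to $g$. Define the tensors
$$
\ell^k_{ij}=[\Gamma^k_{ij}],\qquad
\ell_i=\ell^s_{si}=\partial_i\log\frac{v_{g'}}{v_g},\qquad
T^k_{ij}=\ell^k_{ij}-\frac1n\big(\delta^k_i\ell_j+\delta^k_j\ell_i\big).
$$
Note that $\n_i\ell_j$ is symmetric. For $\phi\in\cF_w$ and a 1-form $\theta$
with values in $w$-densities,
\begin{gather}
[\n_i\phi]=-w\,\ell_i\phi,\qquad
[\n_i\theta_j]=-\ell^s_{ij}\theta_s-w\,\ell_i\theta_j,\label{nabla}\\
[R_{ij}]=\n_s\ell^s_{ij}-\n_i\ell_j+\ell^s_{ij}\ell_s-\ell^t_{si}\ell^s_{tj}.
\label{ricci}
\end{gather}
These are the coordinate expressions of $\n$ and of the Ricci tensor, read in
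normal coordinates for $g$.

Let $J=R/(2(n-1))$, where $R$ is the scalar curvature. For $n>2$ let
$\rho_{ij}=(R_{ij}-Jg_{ij})/(n-2)$ be the Schouten tensor. If $g'=e^{2u}g$ and
$u_i=\partial_iu$, the classical rescaling laws \cite[Theorem 1.159]{be} give
\begin{gather}
\ell_i=nu_i,\qquad T^k_{ij}=-g_{ij}u^k,\label{confT}\\
[\rho_{ij}]=-\n_iu_j+u_iu_j-\tfrac12|du|^2g_{ij},\qquad
[Jg_{ij}]=-\big(\Delta u+\tfrac{n-2}{2}|du|^2\big)g_{ij}.\label{schouten}
\end{gather}

\subsection{Two lemmas on 1-cocycles}

\begin{lem}\label{pairs}
Let $C(g',g)$ be a differential operator given by a tensorial formula in two
metrics, so that $C(h^*g',h^*g)=h^*C(g',g)$. Suppose that
\begin{equation}\label{two}
C(g'',g)=C(g'',g')+C(g',g),\qquad C(e^{2u}g,g)=0,
\end{equation}
for all metrics and all functions $u$. Put $C(f)=C(f^*g,g)$. Then
$f\mapsto C(f^{-1})$ is a 1-cocycle, $C(f)$ depends only on the conformal class
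of $g$, and $C(f)=0$ for every local conformal transformation $f$.
\end{lem}

\noindent{\bf Proof.} We have
$C(f\circ h)=C(h^*f^*g,h^*g)+C(h^*g,g)=h^*C(f)+C(h)$. By (\ref{two}), $C(g',g)$
is unchanged when either argument is rescaled, and it vanishes when the two
arguments are conformal. \cqfd

\medskip
Fix a point $o\in M$ and coordinates $(x,y,z)\in\bbR\times\bbR\times\bbR^{n-2}$
centered at $o$. Let $\nu=|dx\,dy\,dz|^w$.

\begin{lem}\label{test}
Let $\sigma$ be either $\nu\,dx$ or $y\,\nu$. There exists $f\in\Diff(M)$ such
that:

{\rm (i)} for $g'=f^*g$, the 1-form $\ell_i$ equals $dx$ at $o$;

{\rm (ii)} $(f^*Y-Y)\sigma$ vanishes at $o$, for every differential operator $Y$
from sections of the type of $\sigma$ to tensor densities.
\end{lem}

\noindent{\bf Proof.} For $a\in\bbR$, define near $o$
$$
f(x,y,z)=\Big(\int_0^xe^{(1-a)t}\,dt,\ e^{ax}y,\ z\Big).
$$
This map fixes $o$, is tangent to the identity there, and has Jacobian $e^x$.
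Its germ extends to a diffeomorphism of $M$. Indeed, if $\chi$ is a bump
function equal to $1$ near $0$, then $p\mapsto p+\chi(p/\varepsilon)(f(p)-p)$ is
$C^1$-close to the identity for small $\varepsilon$, and is the identity outside
a small ball.

Write $v_g=e^b|dx\,dy\,dz|$. Then $\log(f^*v_g/v_g)=x+b\circ f-b$ near $o$,
which gives (i). Next,
$$
f^*(\nu\,dx)=e^{(1-a+w)x}\,\nu\,dx,\qquad f^*(y\,\nu)=e^{(a+w)x}\,y\,\nu .
$$
Choose $a=1+w$ in the first case and $a=-w$ in the second. Then
$f^*\sigma=\sigma$ near $o$, so $(f^*Y)\sigma=f^*(Y\sigma)$ near $o$. Since
$df_o$ is the identity, $f^*(Y\sigma)$ and $Y\sigma$ agree at $o$. \cqfd

\section{Conformal Schwarzian derivatives}

We write the operators of \cite{b1} for an arbitrary pair of metrics. The
derivatives $\cA(f)$ and $\cB(f)$ are their values for $g'=f^*g$. In that case
$\ell^k_{ij}$ is the tensor $\ell(f)$ of \cite{b1}, and $[Y]=f^*Y-Y$ for every
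operator $Y$ built naturally from the metric.

\subsection{The first derivative}

For $P\in\cS^2_\delta$, put
\begin{equation}\label{defA}
\big(\cA(g',g)P\big)^k=\big[g^{sk}\n_s(g_{ij}P^{ij})\big]+c\,T^k_{ij}P^{ij},
\qquad c=2-n\delta .
\end{equation}

\begin{thm}\label{thmA}
{\rm (i)} For every $\delta$, the map $f\mapsto\cA(f^{-1})$ is a 1-cocycle on
$\Diff(M)$ with values in $\cD(\cS^2_\delta,\cS^1_\delta)$. It is non-trivial if
and only if $\delta\neq\frac2n,\frac{n+2}{n}$.

{\rm (ii)} The operator $\cA(f)$ depends only on the conformal class of $g$. It
vanishes on conformal transformations, in particular on $\Og(p+1,q+1)$ for the
flat metric of signature $(p,q)$.
\end{thm}

\noindent{\bf Proof.} Both terms of (\ref{defA}) satisfy the first condition in
(\ref{two}). Let $g'=e^{2u}g$. The $\delta$-density $\tau=g_{ij}P^{ij}$
satisfies $\n'_s(e^{2u}\tau)=e^{2u}(\n_s\tau+c\,u_s\tau)$. The bracket in
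(\ref{defA}) is therefore $c\,u^k\tau$, and by (\ref{confT}) it cancels the
second term. Lemma \ref{pairs} gives the cocycle identity and (ii).

To decide triviality, transpose:
$(\cA\tp\theta)_{ij}=-[g_{ij}\n^k\theta_k]+c\,T^k_{ij}\theta_k$. By
(\ref{nabla}),
$$
T^k_{ij}\theta_k=-\tfrac12[\Sym\n_i\theta_j]-\tfrac{m+2}{2n}\,\Sym\ell_i\theta_j .
$$
Hence
\begin{equation}\label{splitA}
(\cA\tp\theta)_{ij}=-[(K\theta)_{ij}]-\frac{c\,(m+2)}{2n}\,\Sym\ell_i\theta_j,
\qquad
(K\theta)_{ij}=g_{ij}\n^k\theta_k+\frac c2\,\Sym\n_i\theta_j .
\end{equation}
If $c(m+2)=0$, then $\cA$ is the coboundary of $-K\tp$. Conversely, suppose that
$\cA(f)=f^*X-X$ for all $f$. Apply Lemma \ref{test} with $\sigma=\nu\,dx$ and
$Y=X\tp+K$. The last term in the expression for $\cA\tp\sigma$ must then vanish
at $o$. There $\Sym\ell_i\sigma_j$ is the tensor $2\nu\,dx\otimes dx\neq0$, so
$c(m+2)=0$. This means that $\delta=\frac2n$ or $\delta=\frac{n+2}{n}$. \cqfd

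\subsection{The second derivative}

Let $n>2$. For $P\in\cS^2_\delta$, put
\begin{align}
\cB(g',g)P={}&\big[\Delta(g_{ij}P^{ij})\big]+c_1T^s_{ij}\n_sP^{ij}\label{defB}\\
&+\Big(c_2\,\ell_i\ell_j+c_3\n_sT^s_{ij}+c_4\,\ell^s_{ij}\ell_s
+c_5\,\ell^t_{si}\ell^s_{tj}+c_6[R\,g_{ij}]\Big)P^{ij}.\nonumber
\end{align}
The constants are those of \cite{b1}. We give each one in the original form and
in the form that we use:
\begin{align*}
c_1&=2+n(1-2\delta)=2m+2-n, &
c_2&=\frac{c_1(\delta-1)}{n}=-\frac{c_1w}{n},\\
c_3&=\frac{c_1(n\delta-2)}{n-2}=c_1-c_5, &
c_4&=\frac{c_1(2\delta-2)}{n-2}=c_1w-c_5,\\
c_5&=\frac{c_1n(1-\delta)}{n-2}=\frac{c_1m}{n-2}, &
c_6&=\frac{n(\delta-1)(n\delta-2)}{(n-1)(n-2)}=\frac{c_5-m}{2(n-1)} .
\end{align*}
The curvature tensor in (\ref{key}) is
\begin{equation}\label{defE}
E_{ij}=c_6R\,g_{ij}-c_5R_{ij}=-m\,(c_1\rho_{ij}+Jg_{ij}).
\end{equation}

\begin{thm}\label{thmB}
{\rm (i)} For every $\delta$, the map $f\mapsto\cB(f^{-1})$ is a 1-cocycle on
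$\Diff(M)$ with values in $\cD(\cS^2_\delta,\cS^0_\delta)$. It is non-trivial if
and only if $\delta\neq\frac{n+2}{2n},\frac{n+1}{n}$.

{\rm (ii)} The operator $\cB(f)$ depends only on the conformal class of $g$. It
vanishes on conformal transformations, in particular on $\Og(p+1,q+1)$ for the
flat metric of signature $(p,q)$.
\end{thm}

\noindent{\bf Proof.} \emph{Step 1: the transpose.} Let $\phi\in\cF_w$.
Integrate (\ref{defB}) by parts and use $c_3-c_1=-c_5$. This gives
\begin{equation}\label{Bt}
(\cB\tp\phi)_{ij}=[g_{ij}\Delta\phi]-c_1T^s_{ij}\n_s\phi+Z_{ij}\phi,
\end{equation}
where
$$
Z_{ij}=-c_5\big(\n_sT^s_{ij}-\ell^t_{si}\ell^s_{tj}\big)
+c_2\ell_i\ell_j+c_4\ell^s_{ij}\ell_s+c_6[R\,g_{ij}].
$$
By (\ref{ricci}), the expression in parentheses equals
$[R_{ij}]+\frac{n-2}{n}\n_i\ell_j-\ell^s_{ij}\ell_s$. Therefore
\begin{equation}\label{Z}
Z_{ij}=[E_{ij}]+c_1w\Big(\ell^s_{ij}\ell_s-\n_i\ell_j-\frac1n\ell_i\ell_j\Big).
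\end{equation}
Put $(L\phi)_{ij}=\Sym\ell_i\n_j\phi-w\,\ell_i\ell_j\phi$. From (\ref{nabla}) we
get
\begin{align}
[\n_i\phi\,\n_j\phi]&=-w\,\phi\,(L\phi)_{ij},\label{square}\\
[\n_i\n_j\phi]&=-\ell^s_{ij}\n_s\phi
+w\big(\ell^s_{ij}\ell_s-\n_i\ell_j\big)\phi-w\,(L\phi)_{ij}.\label{hess}
\end{align}
By (\ref{Z}) and (\ref{hess}), the last two terms of (\ref{Bt}) add up to
$$
[E_{ij}]\phi+c_1[\n_i\n_j\phi]+c_1\Big(w+\frac1n\Big)(L\phi)_{ij}.
$$
Thus
\begin{equation}\label{splitB}
\cB\tp\phi=[N\phi]+\frac{c_1(m+1)}{n}\,L\phi,\qquad
(N\phi)_{ij}=g_{ij}\Delta\phi+c_1\n_i\n_j\phi+E_{ij}\phi .
\end{equation}

\emph{Step 2: the curvature formula.} Suppose that $\delta\neq1$ and $\phi>0$.
Write $\phi=e^{mu}v_g^{\,w}$. Then $g_\phi=e^{2u}g$ is the unique rescaling of
$g$ whose volume density is $\phi^{1/w}$. Since $\n v_g=0$,
$$
\n_i\phi=m\,u_i\phi,\qquad \n_i\n_j\phi=m(\n_iu_j+m\,u_iu_j)\phi .
$$
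We use these to compute $N\phi$. To compute $E(g_\phi)$ we use
(\ref{schouten}), (\ref{defE}) and $c_1+n-2=2m$. The results are
\begin{align*}
(N\phi)_{ij}/\phi&=E_{ij}+mc_1(\n_iu_j+m\,u_iu_j)+m(\Delta u+m|du|^2)g_{ij},\\
E(g_\phi)_{ij}&=E_{ij}+mc_1(\n_iu_j-u_iu_j)+m(\Delta u+m|du|^2)g_{ij}.
\end{align*}
They differ only in the coefficient of $u_iu_j$, so
$$
\phi\,E(g_\phi)_{ij}=(N\phi)_{ij}-\frac{c_1(m+1)}{m}\,
\frac{\n_i\phi\,\n_j\phi}{\phi}.
$$
Subtract this identity from the same identity for $g'$. By (\ref{square}) and
(\ref{splitB}),
\begin{equation}\label{keypair}
\cB(g',g)\tp\phi=\phi\,\big(E(g'_\phi)-E(g_\phi)\big),
\end{equation}
which is (\ref{key}) when $g'=f^*g$.

The right-hand side of (\ref{keypair}) satisfies both conditions (\ref{two}),
since it is a difference and $(e^{2u}g)_\phi=g_\phi$ for any $u$. The operator
$\cB\tp$ is linear, and every density is a difference of two positive ones.
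Hence $\cB$ satisfies (\ref{two}) for $\delta\neq1$. In a chart the coefficients
of $\cB(g',g)$ are polynomials in $\delta$, so (\ref{two}) holds for $\delta=1$
as well. Lemma \ref{pairs} gives the cocycle identity and (ii).

\emph{Step 3: triviality.} If $c_1(m+1)=0$, then (\ref{splitB}) shows that $\cB$
is the coboundary of $N\tp$. Conversely, suppose that $\cB(f)=f^*X-X$ for all
$f$. Apply Lemma \ref{test} with $\sigma=y\,\nu$ and $Y=X\tp-N$. By
(\ref{splitB}), $c_1(m+1)L\sigma$ vanishes at $o$. At that point $\sigma=0$ and
$\n\sigma=\nu\,dy$, so $L\sigma=\nu\,(dx\otimes dy+dy\otimes dx)\neq0$. Hence
$c_1(m+1)=0$, that is, $\delta=\frac{n+2}{2n}$ or $\delta=\frac{n+1}{n}$. \cqfd

\section{Relation to conformally invariant operators}

At the four exceptional weights, the operators $K$ and $N$ of (\ref{splitA}) and
(\ref{splitB}) are classical conformally invariant operators. In the table, the
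subscript $0$ denotes the trace-free part.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
\delta&\mbox{operator}&\mbox{name}\\ \hline
\frac2n&K\theta=g\,\n^k\theta_k&\mbox{divergence}\\
\frac{n+2}{n}&K\theta=-\frac n2(\Sym\n\theta)_0&\mbox{conformal Killing operator}\\
\frac{n+2}{2n}&N\phi=g\,\big(\Delta-\frac{n-2}{4(n-1)}R\big)\phi&\mbox{Yamabe operator}\\
\frac{n+1}{n}&N\phi=-n\,(\n\n\phi+\rho\,\phi)_0&\mbox{almost Einstein operator \cite{beg}}
\end{array}
$$
Together with $\delta=1$, these weights are exactly the resonances of \cite{do}.

\begin{rmk}{\rm
The second and fourth rows contradict the non-triviality assertions of
\cite{b1} at those weights. The argument given there compares one lower-order
coefficient of $f^*X-X$ with the cocycle. It omits the contribution that the
leading term of $X$ makes to this coefficient, and that contribution does
involve the second jet of $f$. The later statements in \cite[\S5]{b2} claim
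non-triviality only for almost all $\delta$.}
\end{rmk}

\begin{rmk}{\rm
The assumption $n\geq2$, implicit in \cite{b1}, is needed for non-triviality in
Theorem \ref{thmA}. On a curve every diffeomorphism is conformal, so $\cA=0$.}
\end{rmk}

\section{Appendix}

The same proof covers surfaces. For $n=2$ the Schouten tensor is an additional
datum. A M\"obius structure \cite{ca} assigns to each metric of a conformal
class a symmetric tensor $\rho$ of trace $J$, subject to (\ref{schouten}).
Define $E$ by the last expression in (\ref{defE}), and define $\cB$ by
(\ref{Bt}) and (\ref{Z}). Explicitly,
\begin{align*}
\cB P={}&\big[\Delta(g_{ij}P^{ij})\big]+4w\,\n_s\big(T^s_{ij}P^{ij}\big)\\
&+\Big(4w^2\big(\ell^s_{ij}\ell_s-\n_i\ell_j-\tfrac12\ell_i\ell_j\big)
-8w^2[\rho_{ij}]-w\,[R\,g_{ij}]\Big)P^{ij}.
\end{align*}
After (\ref{Z}), the proof of Theorem \ref{thmB} never divides by $n-2$. It
therefore applies to pairs $(g,\rho)$ in place of metrics. We obtain a 1-cocycle
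that is non-trivial exactly for $\delta\neq1,\frac32$. It depends only on the
M\"obius structure, and it vanishes on the transformations that preserve this
structure.

The appendix of \cite{b1} states, without proof, a formula in which the
Osgood--Stowe tensor \cite{os} stands in the place of $-\rho$. It agrees with
ours except for the coefficient of $\n_s\ell^s_{ij}$, printed there as $4w^2$
where we find $4w$. Our assertion concerns the operator displayed above.

\begin{thebibliography}{99}

\bibitem{beg} T. N. Bailey, M. G. Eastwood and A. R. Gover, Thomas's structure
bundle for conformal, projective and related structures, {\it Rocky Mountain
J. Math.} {\bf 24} (1994), 1191--1217.

\bibitem{be} A. L. Besse, {\it Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{b1} S. Bouarroudj, Conformal Schwarzian derivatives and conformally
invariant quantization, {\it Int. Math. Res. Not.} (2002); arXiv:math/0110337.

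\bibitem{b2} S. Bouarroudj, Projective and conformal Schwarzian derivatives and
cohomology of Lie algebras vector fields related to differential operators,
arXiv:math/0101056.

\bibitem{bo} S. Bouarroudj and V. Ovsienko, Schwarzian derivative related to
modules of differential operators on a locally projective manifold, {\it Banach
Center Publ.} {\bf 51} (2000); arXiv:math/9808006.

\bibitem{ca} D. M. J. Calderbank, M\"obius structures and two dimensional
Einstein--Weyl geometry, {\it J. Reine Angew. Math.} {\bf 504} (1998), 37--53.

\bibitem{cgy} S.-Y. A. Chang, M. J. Gursky and P. Yang, Conformal invariants
associated to a measure, I: pointwise invariants, preprint, 2007.

\bibitem{do} C. Duval and V. Ovsienko, Conformally equivariant quantization,
arXiv:math/9801122.

\bibitem{fl} H. Flanders, The Schwarzian as a curvature, {\it J. Differential
Geom.} {\bf 4} (1970), 515--519.

\bibitem{os} B. Osgood and D. Stowe, The Schwarzian derivative and conformal
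mapping of Riemannian manifolds, {\it Duke Math. J.} {\bf 67} (1992), 57--99.

\bibitem{th} T. Y. Thomas, Invariants of relative quadratic differential forms,
{\it Proc. Nat. Acad. Sci. USA} {\bf 11} (1925), 722--725.

\end{thebibliography}

\end{document}
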